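\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rk}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{From flips of minimal factorizations to a Markov process\\ on the Brownian triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal factorization of the $n$-cycle whose factors carry increasing times is equivalent to a family of $n-1$ disjoint chords cutting the disk into faces of equal mass. We let each chord rotate between its two adjacent faces according to a Cauchy process. We prove that this flip dynamics has a scaling limit: an ergodic reversible Markov process whose invariant law is that of Aldous' Brownian triangulation. Every integer $q\geq 2$ is an exact relaxation rate of the limit. The proof combines a Bochner inequality with Th\'evenin's representation of the Aldous--Pitman fragmentation by laminations, in terms of which the limiting generator is identified.
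\end{abstract}

\section{Introduction}

This paper constructs a Markov process on the Brownian triangulation as the limit of a dynamics that modifies one chord at a time. We describe the objects involved and the earlier work, and then state the results.

\subsection{Laminations and flips}

\paragraph{The Brownian triangulation.}
Identify $\T=\R/\Z$ with the unit circle by $t\mapsto e^{2\pi it}$. A lamination is a closed subset of the disk formed by the circle and noncrossing chords. Let $h$ be twice a normalized Brownian excursion. Draw a chord between the endpoints of each component of $\{h>y\}$, for every $y>0$, and take the closure. The result is the Brownian triangulation $\bL$ of Aldous \cite{Ald94}. It is almost surely a maximal lamination \cite{LGP}. Its dual is the Brownian tree, with distance
\[
d(s,t)=h(s)+h(t)-2\min_{[s,t]}h .
\]

\paragraph{Minimal factorizations.}
These are the $n^{n-2}$ ways of writing $(1\,2\,\cdots\,n)$ as a product of $n-1$ transpositions, read from left to right. F\'eray and Kortchemski \cite{FK} drew the factors as chords and obtained $\bL$ as the limit of a uniform minimal factorization. Th\'evenin \cite{The} showed that the first $c\sqrt n$ chords converge, jointly in $c$, to an increasing family $(\bL_c)_{c\ge0}$ of sublaminations of $\bL$. The faces of $\bL_c$ are the fragments of the Aldous--Pitman fragmentation \cite{AP}. This process gradually reveals one fixed triangulation. We use it to make the triangulation move.

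\paragraph{Flip dynamics.}
A flip erases a chord and redraws it in the union of its two adjacent faces. Aldous \cite{Ald94,Ald03} raised the problem of the large-scale behaviour of random flips on polygon triangulations. The literature has concentrated on mixing times, from the lower bound of order $n^{3/2}$ in \cite{MRS} to the upper bound $\widetilde O(n^2)$ in \cite{AFST}. To our knowledge, no scaling limit has been obtained for a flip dynamics.

Limit processes are known for other moves on trees. These include regrafting of subtrees \cite{EPW,EW}, relocation of leaves \cite{LMW,FPRW}, R\'emy's algorithm \cite{CM26}, and corner moves on contour functions \cite{EL}. Flips present a particular difficulty. A single flip next to a branching point exchanges macroscopic subtrees, so the usual observables of a tree are discontinuous for the dynamics. The limit cannot be read off by applying the generator to them.

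\subsection{The lamination-valued process $X^{(n)}$}

The \emph{mass} of a face is the Lebesgue measure of its trace on $\T$. A \emph{major} of size $n$ is a set of $n-1$ disjoint chords whose $n$ faces all have mass $1/n$. These are the generic primitive majors of Thurston \cite{Thu}.

Each chord of a major has endpoints $(a-s)/n$ and $(b-s)/n$, with $a,b\in\{1,\dots,n\}$ and $s\in[0,1)$. We call $s$ its \emph{time}. If the times are distinct, the transpositions $(a\,b)$, listed by increasing time, form a minimal factorization. By the description of minimal factorizations as noncrossing trees with monotone labels \cite{GY}, every minimal factorization with increasing times arises exactly once. Let $\mu_n$ be the law of the major given by a uniform minimal factorization and $n-1$ ordered independent uniform times.

Let $e$ be a chord of a major $x$, and consider the union of the two faces adjacent to $e$. Collapsing each of its boundary chords to a point gives a circle of length $2/n$, of which $e$ is a diameter. Rotate this diameter by an arc length $t$, leaving all other chords in place. We denote the result by $\rho_e^tx$.

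The process $X^{(n)}$ starts from $\mu_n$ and performs the moves
\[
x\longrightarrow \rho_e^tx\qquad\text{at rate }\ \frac{dt}{2\pi^2t^2},\qquad e\in x,\ t\in\R .
\]
It is the limit of the processes in which small jumps are suppressed (Section \ref{ss:gen}). Each chord is rotated by a positive fraction of a turn at rate of order $n$. One unit of time thus corresponds to order $n^2$ flips.

In terms of factorizations, the time of each factor is a Cauchy process on a circle. When a factor jumps over others, it travels through the word by Hurwitz moves, and the other factors are unchanged.

\subsection{The scaling limit}

The rescaled dual tree of a major $x$ is described by
\[
d_x(s,t)=n^{-1/2}\,\#\{e\in x:\ e\text{ separates }s\text{ from }t\}.
\]

\begin{thm}\label{thm:main}
There exists a stationary reversible Markov process $(\bX_t)_{t\ge0}$, with $\bX_0$ distributed as the Brownian triangulation, such that
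\[
\big(X^{(n)}_t\big)_{t\ge0}\ \xrightarrow[n\to\infty]{(d)}\ (\bX_t)_{t\ge0}
\]
in the sense of finite-dimensional marginals, for the Hausdorff distance. The convergence holds jointly with that of the dual trees. The process $\bX$ is continuous in probability. It is also ergodic: $\bX_0$ and $\bX_t$ are asymptotically independent as $t\to\infty$.
\end{thm}

We prove that the semigroups converge, which also gives convergence conditionally on a typical initial state. The generator of $\bX$ is given by formula \eqref{eq:gen}. In words, one rotates the chords of $\bL_c$ between their adjacent faces, fills the faces with independent Brownian triangulations, and lets $c\to\infty$.

The Cauchy kernel is essential to the proof. For this kernel, the sum of the generators of all chords in a small region can be replaced by the generator of a rigid Cauchy rotation of that region. The latter makes sense in the continuum. The error is controlled by Proposition \ref{prop:bochner}, which is modelled on the identity $\int|\partial\bar\partial f|^2=\int|\Delta f|^2$ of K\"ahler geometry. Its proof by an expansion over pairs of moves is in the spirit of \cite{BCDP}. We do not treat other kernels or the walk on polygon triangulations, and we make no claim on the sample paths of $\bX$.

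\subsection{Exact relaxation rates}

Let $(P_t)$ be the semigroup of $\bX$. A function has \emph{angular momentum} $q$ if rotating its argument by $t\in\T$ multiplies it by $e^{2\pi iqt}$.

\begin{thm}\label{thm:eigen}
Let $q$ be an integer with $|q|\ge2$. On square-integrable functions of angular momentum $q$, the operator $P_t$ has norm exactly $e^{-|q|t}$. Moreover, there is a bounded nonzero function $F_q$ of angular momentum $q$ such that
\[
\E[F_q(\bX_t)\mid \bX_0]=e^{-|q|t}F_q(\bX_0).
\]
\end{thm}

The function $F_q$ comes from the zeros of the complex polynomial whose monodromy is the factorization.

\paragraph*{Outline.}
Section \ref{s:discrete} defines the discrete generator and proves the Bochner inequality. In Section \ref{s:cut} we cut the major at random chords and approximate the generator by bounded operators. The convergence is proved in Section \ref{s:limit}. Ergodicity and Theorem \ref{thm:eigen} are proved in Section \ref{s:prop}. Section \ref{s:core} contains a result on the domain of the generator.

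\section*{Notations}

The letter $C$ denotes an absolute constant which may change from line to line. Subscripts indicate any further dependence. Norms and scalar products without a subscript are those of $L^2$ of the relevant probability measure. The length $|e|\le 1/2$ of a chord is that of its shorter arc. We omit the index $n$ while $n$ is fixed.

\section{Construction of the discrete process}\label{s:discrete}

This section collects the exact properties of $X^{(n)}$.

\begin{center}
\begin{tabular}{|c|l|}\hline
$P,\ m_P,\ x_P$ & a block, its mass, the major inside it\\ \hline
$D_e,\ D_P,\ D$ & generators of rotation of a chord, a block, the disk\\ \hline
$L,\ \cE,\ \cH$ & minus the generator, its Dirichlet form, a core\\ \hline
$r_1\le r_2$ & the two shortest arcs between consecutive endpoints\\ \hline
\end{tabular}
\end{center}

\subsection{Blocks and walls}

The times are local coordinates on the set of majors, and $\mu_n$ is normalized Lebesgue measure. The total volume is $n^{n-2}/(n-1)!$. We write it as $e^nv_n$, so that
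\[
v_n\asymp n^{-3/2},\qquad v_{n+1}/v_n=1+O(1/n).
\]

Let $S\subset x$. The faces of $S$ are called \emph{blocks}, and we identify a block with its trace on $\T$. A block $P$ of mass $m_P$ is parametrized by
\[
\pi_P(t)=\mathrm{Leb}(P\cap[0,t])/m_P\in\T .
\]
This map sends the chords inside $P$ to a major $x_P$ of size $k_P=nm_P$. It acts on their times by translations. We therefore have the following \emph{cutting property}:

\begin{quote}
The subsets $S$ of $x\sim\mu_n$ have intensity $v_n^{-1}\prod_Pv_{k_P}$ in time coordinates. Given $S$, the majors $x_P$ are independent with laws $\mu_{k_P}$.
\end{quote}

We write $f_S$ for the expectation of $f(x)$ under this conditional law. Counting separating chords block by block gives
\begin{equation}\label{eq:glue}
d_x(s,t)=\sum_P\sqrt{m_P}\;d_{x_P}(\pi_Ps,\pi_Pt)+n^{-1/2}\#\{e\in S\text{ separating $s$ from }t\}.
\end{equation}
Chords of length $a/n$ have intensity $v_av_{n-a}/v_n\le Cv_a$. Summing over $a$ yields
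\begin{equation}\label{eq:moments}
\E\, d_x(s,t)\le C|s-t|^{1/2},\qquad \E\sum_{e\in x,\ |e|\le\delta}|e|\le C\sqrt{n\delta}.
\end{equation}

The endpoints of the chords divide $\T$ into arcs of lengths $r_1\le r_2\le\cdots$. A \emph{wall} is a degenerate configuration with $r_1=0<r_2$. There, two chords share an endpoint and are two sides of a triangle. Three sheets of the set of majors meet along the wall, one for each choice of two sides. Any two sheets have one side in common. One passes between them by keeping this side fixed and rotating the other chord.

We call $t\mapsto\rho^t_ex$, which has period $1/n$, an \emph{orbit}. The functions $r_i$ are Lipschitz along orbits, including across walls.

\subsection{The generator}\label{ss:gen}

Let $D_e=(2\pi i)^{-1}\partial_t$ along the orbit of $e$. Functions of $D_e$ are defined by Fourier series on that orbit. Let $\cH$ be the space of $f\in L^2(\mu_n)$ that are absolutely continuous along almost every orbit and satisfy $\E\sum_e|D_ef|^2<\infty$. Equivalently, $f$ is in the Sobolev space $H^1$ on each sheet, with equal traces at the walls. For $f\in\cH$, set
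\[
Lf=\sum_{e\in x}|D_e|f,\qquad
\cE(f)=\ip{Lf}{f}=\E\sum_{e\in x}\int_\R|f(\rho_e^tx)-f(x)|^2\frac{dt}{4\pi^2t^2}.
\]
The closure of $\cE$ is a Dirichlet form. We keep the letter $L$ for the associated self-adjoint operator, and $X^{(n)}$ has semigroup $e^{-tL}$.

\begin{prop}\label{prop:core}
The space $\cH$ is a core for $L$.
\end{prop}

The proof is given in Section \ref{s:core}. Since the generators with small jumps suppressed converge on $\cH$, their semigroups converge to $e^{-tL}$.

Let $D$ be $(2\pi i)^{-1}$ times the derivative under rotation of the whole disk. It commutes with $L$, and $Df=\sum_eD_ef$ on $\cH$ by the chain rule. Decompose $f=\sum_qf_q$ by angular momentum. Since $|D_e|\ge\pm D_e$,
\begin{equation}\label{eq:sector}
\cE(f)=\sum_q\cE(f_q)\ge\sum_q|q|\,\|f_q\|^2=\ip{|D|f}{f}.
\end{equation}

For a block $P$, let $\rho_P^t$ rotate $x_P$ by $t/m_P$, and put
\[
D_P=\sum_{e\text{ inside }P}D_e,\qquad L_P=\sum_{e\text{ inside }P}|D_e|,\qquad Q_P=L_P-|D_P|.
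\]
By Fubini's theorem, $f\in\cH$ is almost everywhere in $\cH$ as a function of $x_P$. In this variable, $D_P$ and $L_P$ are $m_P^{-1}$ times the operators $D$ and $L$ of size $k_P$. In particular $D_P$ generates $\rho_P^t$, its spectrum lies in $m_P^{-1}\Z$, and \eqref{eq:sector} holds in each block.

\subsection{A Bochner inequality}

\begin{prop}\label{prop:bochner}
Let $x\sim\mu_n$, and let $S$ contain each chord of $x$ independently with probability $p$. For every $u\in\cH$,
\[
\E\sum_P|Q_Pu|^2\le\|Lu\|^2 .
\]
\end{prop}

\begin{proof}
Let $A_e^+$ and $A_e^-$ be the positive and negative parts of $D_e$. Let $A^\pm$ and $A_P^\pm$ be their sums over all chords and over the chords inside $P$. Then $L=A^++A^-$ and $D=A^+-A^-$. The operators $A^\pm$ are nonnegative and commute with rotations.

For $q\ge0$ we have $(L-|D|)u_q=2A^-u_q$ and
\[
\ip{A^+u_q}{A^-u_q}=\|A^-u_q\|^2+q\ip{u_q}{A^-u_q}\ge\|A^-u_q\|^2 .
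\]
The case $q<0$ is symmetric. Hence, for majors of any size,
\begin{equation}\label{eq:Q}
\|(L-|D|)u\|^2\le4\ip{A^+u}{A^-u}=\|Lu\|^2-\|Du\|^2 .
\end{equation}

We now expand $\ip{A^+u}{A^-u}$ over pairs of chords. The diagonal terms vanish, because $A_e^+u$ and $A^-_eu$ are orthogonal on each orbit. Thus
\[
\ip{A^+u}{A^-u}=\E\sum_{\{e,e'\}\subset x}b(x\setminus\{e,e'\}),
\]
where $b$ is the conditional expectation, given the other chords, of
\[
(A_e^++A_{e'}^+)u\cdot\overline{(A_e^-+A_{e'}^-)u}.
\]
We claim that $b\ge0$. If $e$ and $e'$ border no common face, they range over a product of two circles, and the claim follows from Fourier series. Otherwise they form a major of size $3$, and the claim follows from \eqref{eq:Q}.

The same expansion holds in each block. Given $e,e'\notin S$, the event that they lie in the same block does not depend on their positions in the faces of $x\setminus\{e,e'\}$. So $\E\sum_PA_P^+u\,\overline{A_P^-u}$ is a sum of the same terms $b$, with coefficients in $[0,1]$. It is therefore at most $\ip{A^+u}{A^-u}\le\|Lu\|^2/4$. We conclude by applying \eqref{eq:Q} in each block.
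\end{proof}

\section{Cutting at random chords}\label{s:cut}

Here we test $Lu$ against functions of a discrete version of $\bL_c$. Fix $c\ge1$, $R\ge1$ and $n\ge\max(c^2,R)$. From now on, $S$ contains each chord independently with probability $p=c/(c+\sqrt n)$, and functions are real unless stated otherwise.

\begin{center}
\begin{tabular}{|c|l|}\hline
$\bar p$ & $p/(1-p)=c/\sqrt n$\\ \hline
$f_P$ & $\E[f\mid S,x_P]-f_S$, seen as a function of $x_P$\\ \hline
$\theta_R(\xi),\ \psi_R(\xi)$ & $\min(1,|\xi|/R)$ and $|\xi|(1-\theta_R(\xi))$\\ \hline
$I_P$ & the smallest interval of $[0,1]$ containing $P$\\ \hline
\end{tabular}
\end{center}

Given $S$, the functions $f_P$ are independent and centred. Hence
\begin{equation}\label{eq:bessel}
\sum_P\|f_P\|^2\le\Var(f\mid S).
\end{equation}
A \emph{test function} is a bounded Lipschitz function on $L^1(\T^2)$. We evaluate it at $d_x$ or at $d$.

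\subsection{Approximation of the generator}

On majors of size $k$, define
\[
Kf(x)=\sum_{e\in x}f_{\{e\}} .
\]
Let $K^{\le J}$ be the same sum restricted to $|e|\le J/k$. We write $K_P$ for $K$ acting on $x_P$.

\begin{lem}\label{lem:K}
The operators $K$ and $K^{\le J}$ are nonnegative and commute with rotations. If a complex function $f$ is centred and has angular momentum $q$, then
\[
\ip{Kf}{f}\le C\Big(1+\sqrt{k/(1+|q|)}\Big)\|f\|^2,\qquad \ip{K^{\le J}f}{f}\le C\sqrt J\,\|f\|^2 .
\]
\end{lem}

We prove this in Section \ref{ss:K}. Since $K1=k-1$, the operator $K$ preserves centred functions. On centred functions with $D_P=\xi$, the lemma gives
\begin{equation}\label{eq:K}
\bar p\,\|K_P\|\le C\min\big(c\sqrt{m_P},\ \bar p+c|\xi|^{-1/2}\big).
\end{equation}

Define two nonnegative operators on $L^2(\mu_n)$ by
\[
M_cf=\E[f_S\mid x],\qquad \ip{u}{B_{c,R}f}=\bar p\;\E\sum_P\ip{\psi_R(D_P)u_P}{K_Pf_P}.
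\]
We have $\|M_c\|\le1$, and $\|B_{c,R}\|\le CcR$ by \eqref{eq:bessel} and \eqref{eq:K}. Define also two seminorms by
\[
N_c(f)^2=\E\sum_P\|\bar pK_Pf_P\|^2,\qquad H_{c,R}(f)^2=\E\sum_P\|\theta_R(D_P)f_P\|^2\le\|f\|^2 .
\]

\begin{prop}\label{prop:approx}
Let $u\in\Dom(L)$.
\begin{enumerate}
\item[(i)] For $f\in L^2(\mu_n)$, we have $|\ip{u}{B_{c,R}f}|\le Cc\,\cE(u)^{1/2}\|f\|$.
\item[(ii)] For $f\in\cH$,
\[
|\ip{Lu}{M_cf}-\ip{u}{B_{c,R}f}|\le\|Lu\|N_c(f)+C\cE(u)^{1/2}\big(cH_{c,R}(f)+\bar p\,\cE(f)^{1/2}\big).
\]
\item[(iii)] If $\|f_n\|_\infty\le1$ and $\beta\ge2$, then
\[
\limsup_{n\to\infty}\frac1{\log\beta}\int_1^\beta N_c(f_n)\frac{dc}c\le C(\log\beta)^{-1/4}.
\]
\item[(iv)] If $f$ is a test function, then $H_{c,R}(f)^2\le C_f\,cR^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:core} we may assume $u\in\cH$. Jensen's inequality and \eqref{eq:sector} give
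\begin{equation}\label{eq:half}
\E\sum_P\big\||D_P|^{1/2}u_P\big\|^2\le\cE(u).
\end{equation}
Together with \eqref{eq:bessel}, \eqref{eq:K} and $\bar p\sqrt R\le c$, this proves (i).

\emph{Proof of (ii).} The function $|D_e|u$ has mean zero on each orbit of $e$. It is thus orthogonal to any quantity that does not depend on the position of $e$. Using this twice,
\[
\ip{Lu}{M_cf}=\E\sum_{e\in S}(|D_e|u)f_S=\bar p\;\E\sum_{e\notin S}(|D_e|u)(f_{S\cup\{e\}}-f_S).
\]
For $e$ inside $P$, the last factor is $(f_P)_{\{e\}}$, so we may replace $u$ by $u_P$. The same orthogonality removes the terms $e\ne e'$ from $\ip{L_Pu_P}{K_Pf_P}$. We obtain the exact identity
\begin{equation}\label{eq:exact}
\ip{Lu}{M_cf}=\bar p\;\E\sum_P\ip{L_Pu_P}{K_Pf_P}.
\end{equation}
Now write
\[
L_P=\psi_R(D_P)+Q_P+|D_P|\theta_R(D_P).
\]
The first term gives $\ip u{B_{c,R}f}$. The second contributes at most $\|Lu\|N_c(f)$, by Proposition \ref{prop:bochner} and the Jensen and Cauchy--Schwarz inequalities. By \eqref{eq:K}, the third contributes, for each block, at most
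\[
C\big\||D_P|^{1/2}u_P\big\|\Big(c\|\theta_R(D_P)f_P\|+\bar p\big\||D_P|^{1/2}f_P\big\|\Big).
\]
We sum over $P$ and apply \eqref{eq:half} to $u$ and to $f$.

\emph{Proof of (iii).} Let $\|f\|_\infty\le1$ and $W_c=\bar p\,\E\sum_P\ip{K_Pf_P}{f_P}$. The function $S\mapsto f_S$ does not depend on $p$, so
\[
\frac{d}{dp}\E f_S^2=\frac1{1-p}\E\sum_{e\notin S}\big(f_{S\cup\{e\}}^2-f_S^2\big)=\frac1{1-p}\E\sum_P\ip{K_Pf_P}{f_P}.
\]
The cross term vanishes here because $K_Pf_P$ is centred. Since $dp/dc=p(1-p)/c$ and $p\le1/2$, we get $\int_1^\beta W_c\,dc/c\le2$.

By \eqref{eq:bessel} and \eqref{eq:K}, for any $\epsilon>0$,
\[
N_c(f)^2\le Cc\sqrt\epsilon\,W_c+Cc^2\,\P\big(\max_Pm_P\ge\epsilon\big).
\]
The dual tree of $x$ has the shape of a uniform labelled tree (see Section \ref{ss:coupling}). By \cite{AP}, the ranked masses of the blocks converge in law, and a size-biased pick from the limit is distributed as $Z^2/(Z^2+c^2)$, with $Z$ standard Gaussian. The last probability therefore has upper limit at most $\epsilon^{-1}e^{-c^2\epsilon/2}$. Taking $\epsilon=16c^{-2}\log(1+c)$ gives
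\[
\limsup_{n}\int_1^\beta N_c(f_n)^2\frac{dc}c\le C\sqrt{\log\beta}.
\]
The Cauchy--Schwarz inequality yields (iii).

\emph{Proof of (iv).} We have $\theta_R(\xi)^2\le CR\int_0^{1/R}|e^{2\pi i\xi t}-1|^2dt$. Hence
\[
H_{c,R}(f)^2\le C_f\sup_{0\le t\le1/R}\E\sum_P\|d_{\rho_P^tx}-d_x\|_{L^1}.
\]
Rotating $P$ affects $d_x(s,s')$ only if $s$ or $s'$ lies in $I_P$. By \eqref{eq:glue}, \eqref{eq:moments} and the triangle inequality, the term of $P$ has conditional expectation at most $C|I_P|\sqrt t$. The intervals $I_P$ are $[0,1]$ and those spanned by the chords of $S$. Thus
\[
\E\sum_P|I_P|=1+p\sqrt n\int_0^1\E\,d_x(0,s)\,ds\le Cc.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:K}}\label{ss:K}

For a function $\varphi$ on chords, put
\[
U\varphi=\sum_{e\in x}\varphi(e),\qquad \|\varphi\|_*^2=\E\sum_{e\in x}|\varphi(e)|^2 .
\]
Then $K=UU^*$ and $K^{\le J}=U\mathbf 1_{|e|\le J/k}U^*$, which gives the first assertion. By duality, it remains to bound $\Var(U\varphi)/\|\varphi\|_*^2$ when $\varphi$ has angular momentum $q$.

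Give the circle length $k$, and let $\varphi_ae^{2\pi iqs/k}$ be the value of $\varphi$ on the chord cutting off $[s,s+a]$. Then
\[
\|\varphi\|_*^2=\frac k2\sum_{a=1}^{k-1}|\varphi_a|^2\frac{v_av_{k-a}}{v_k}.
\]
An ordered pair of distinct chords cuts off two disjoint arcs of lengths $a$ and $b$, and leaves a middle block of size $j$. The cutting property gives
\begin{equation}\label{eq:two}
\E|U\varphi|^2=\|\varphi\|_*^2+k\sum_{a+b+j=k}\overline{\varphi_a}\varphi_b\frac{v_av_bv_j}{v_k}\int_a^{a+j}e^{2\pi iqs/k}ds .
\end{equation}
The integral equals $j$ if $q=0$. Otherwise its modulus is at most $\min(j,k-j,k/|q|)$.

Let $J_0=\max\big(1,k/(8+8|q|)\big)$. We divide the chords into classes by length. For $J=1,2,4,\ldots<J_0$, the class $J$ consists of the lengths in $[J,2J)\cap[1,J_0)$. The class $J_0$ consists of all lengths at least $J_0$. We claim that, if $\varphi$ is supported in the class $J$,
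\begin{equation}\label{eq:class}
\Var(U\varphi)\le\|\varphi\|_*^2+Ck\sum_{a+b+j=k}|\varphi_a\varphi_b|\frac{v_av_bv_j}{v_k}\min(j,J).
\end{equation}
For the class $J_0$, this follows from the bounds on the integral. In another class, the terms with $a>k/2$ or $b>k/2$ have $j<2J$. The remaining terms have $k-j=a+b<4J$, which settles the case $q\ne0$. For $q=0$, we subtract $|\E U\varphi|^2$ from these remaining terms. This replaces $jv_j$ by
\[
jv_j-kv_{k-a}v_{k-b}/v_k=O(Jv_j),
\]
where we used $a,b\le k/8$. This proves \eqref{eq:class}.

By separating the cases $j\le N/2$ and $j>N/2$, we have
\[
\sum_{b+j=N,\ b\ge J}v_bv_j\min(j,J)\le Cv_N\Big(\sum_jv_j\min(j,J)+J\sum_{b\ge J}v_b\Big)\le Cv_N\sqrt J .
\]
Inserting $2|\varphi_a\varphi_b|\le|\varphi_a|^2+|\varphi_b|^2$ in \eqref{eq:class}, where $a,b\ge J$, gives $\Var(U\varphi)\le C\sqrt J\|\varphi\|_*^2$. For general $\varphi$, we add the standard deviations of the classes. The factors $J^{1/4}$ grow geometrically, so their sum is of the order of the largest one. Both bounds follow. \qed

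\section{Convergence of the processes}\label{s:limit}

We show that Proposition \ref{prop:approx} leaves only one possible limit for the resolvents.

\begin{center}
\begin{tabular}{|c|l|}\hline
$\mu$ & the law of $\bL$\\ \hline
$\ell_n,\ \ell$ & length measures on the chords of $x_n$ and of $\bL$\\ \hline
$G^n_\lambda$ & the resolvent $(\lambda+L_n)^{-1}$\\ \hline
\end{tabular}
\end{center}

\subsection{A common probability space}\label{ss:coupling}

Let $x_n\sim\mu_n$, and root its dual tree at the face containing $0$. A face with $j$ children contributes a simplex of volume $1/j!$. The tree is therefore a Poisson$(1)$ Galton--Watson tree conditioned to have $n$ vertices.

The function $h_n=d_{x_n}(0,\cdot)$ is its rescaled contour function, up to a time change of size $O(\text{height}/n)$. By Aldous' theorem \cite{Ald93} and Skorokhod's representation, we may assume that $h_n\to h$ uniformly, almost surely. Then $d_{x_n}\to d$ uniformly.

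View chords as subintervals of $[0,1]$, and set
\[
\ell=\int_0^\infty dy\sum_{I\text{ component of }\{h>y\}}\delta_I .
\]
The same formula for $h_n$ gives $\ell_n=n^{-1/2}\sum_{e\in x_n}\delta_e$. Almost every level $y$ is not a local extremum value of $h$. Hence $\ell_n\to\ell$ weakly on intervals longer than $\delta$, for every $\delta>0$ outside a countable set. Any Hausdorff limit of $x_n$ then contains $\bL$, so $x_n\to\bL$ by maximality. Up to a constant factor in $c$, Th\'evenin's lamination $\bL_c$ is formed by a Poisson process of intensity $c\ell$.

The lamination $\bL$ determines $h$. Indeed, its maximal intervals inside $[t,1]$ are the excursion intervals of $h$ above its running minimum after $t$. Up to a constant, $h(t)$ is the limit of $\sqrt\epsilon$ times the number of those longer than $\epsilon$. In particular, test functions are dense in $L^2(\mu)$.

We use the usual notions of convergence in varying Hilbert spaces \cite{KS}. Let $f_n\in L^2(\mu_n)$ have bounded norms.
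\begin{itemize}
\item $f_n\to f$ \emph{strongly} if $f_n(x_n)\to f(\bL)$ in $L^2$.
\item $f_n\to f$ \emph{weakly} if $\E[f_n(x_n)g(\bL)]\to\ip fg$ for every $g\in L^2(\mu)$.
\end{itemize}
Bounded sequences have weakly convergent subsequences. The scalar product of a weakly and a strongly convergent sequence converges. Weak convergence together with convergence of the norms implies strong convergence. Finally, every $f$ is the strong limit of $\E[f(\bL)\mid x_n]$.

We need two lemmas, whose proofs are in Section \ref{ss:lemmas}.

\begin{lem}\label{lem:ops}
There are bounded nonnegative operators $M_c$ and $B_{c,R}$ on $L^2(\mu)$ such that $M_c^nf_n\to M_cf$ and $B^n_{c,R}f_n\to B_{c,R}f$ strongly whenever $f_n\to f$ strongly. Moreover, $M_cf\to f$ in $L^2(\mu)$ as $c\to\infty$.
\end{lem}

\begin{lem}\label{lem:smooth}
Every test function $f$ is the strong limit of functions $f_n\in\cH$ with $\|f_n\|_\infty\le\|f\|_\infty$ and $\cE_n(f_n)=o(n)$.
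\end{lem}

\subsection{Proof of the convergence in Theorem \ref{thm:main}}\label{ss:conv}

Let $M^\beta$ and $B_R^\beta$ be the averages of $M_c$ and $B_{c,R}$ for the probability measure $dc/(c\log\beta)$ on $[1,\beta]$.

\emph{The limiting equation.} Suppose that, along a subsequence, $u_n\to u$ and $L_nu_n\to v$ weakly, with $\|L_nu_n\|\le A$ and $\cE_n(u_n)^{1/2}\le A'$. We claim that, for every bounded $f$,
\begin{gather}
|\ip u{B_R^\beta f}|\le C\beta A'\|f\|,\label{eq:lim1}\\
\limsup_{R\to\infty}\big|\ip v{M^\beta f}-\ip u{B_R^\beta f}\big|\le CA(\log\beta)^{-1/4}\|f\|_\infty .\label{eq:lim2}
\end{gather}
The first bound follows from Proposition \ref{prop:approx}(i) and Lemma \ref{lem:ops}.

For the second, let $f$ first be a test function. Apply Proposition \ref{prop:approx}(ii) to the functions $f_n$ of Lemma \ref{lem:smooth}, average over $c$, and let $n\to\infty$. The term $\bar p\,\cE_n(f_n)^{1/2}$ tends to $0$. The term $N_c(f_n)$ is controlled by (iii). By (iv), the term $H_{c,R}(f_n)\le H_{c,R}(f)+o(1)$ disappears as $R\to\infty$.

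A general bounded $f$ is an $L^2$ limit of test functions with the same bound. Since \eqref{eq:lim1} is uniform in $R$, the estimate \eqref{eq:lim2} extends to $f$.

\emph{Uniqueness of weak limits.} Fix $\lambda>0$ and a bounded function $g$. Let $g_n\to g$ weakly, with $\sup_n\|g_n\|_\infty<\infty$. The functions $u_n=G^n_\lambda g_n$ and $L_nu_n=g_n-\lambda u_n$ are uniformly bounded.

Let $u$ and $u'$ be two subsequential weak limits of $u_n$, possibly for different choices of $(g_n)$. Set $w=u-u'$, which is bounded. Apply \eqref{eq:lim2} to both limits with $f=w$, and subtract. As $B_R^\beta\ge0$,
\[
0\le\lambda\ip w{M^\beta w}\le\limsup_{R\to\infty}\big(\lambda\ip w{M^\beta w}+\ip w{B_R^\beta w}\big)=O\big((\log\beta)^{-1/4}\big).
\]
Letting $\beta\to\infty$ gives $w=0$. We have thus defined a linear map $G_\lambda$ such that, along any subsequence,
\begin{equation}\label{eq:weak}
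g_n\to g\text{ weakly},\quad\sup_n\|g_n\|_\infty<\infty\quad\Longrightarrow\quad G_\lambda^ng_n\to G_\lambda g\text{ weakly}.
\end{equation}
The map $\lambda G_\lambda$ extends to a symmetric Markov contraction of $L^2(\mu)$.

\emph{Strong convergence.} If moreover $g_n\to g$ strongly, two applications of \eqref{eq:weak} give
\[
\|G_\lambda^ng_n\|^2=\ip{g_n}{G_\lambda^nG_\lambda^ng_n}\longrightarrow\ip g{G_\lambda G_\lambda g}=\|G_\lambda g\|^2 .
\]
So $G_\lambda^ng_n\to G_\lambda g$ strongly. By density, this holds for every strongly convergent sequence. In particular, $(G_\lambda)$ satisfies the resolvent identity.

\emph{Strong continuity.} Let $\|g\|_\infty\le 1$, $g_n=\E[g\mid x_n]$ and $u_n=\lambda G^n_\lambda g_n$. We may take $A=\lambda$ and $A'=\sqrt\lambda$, with $v=\lambda(g-\lambda G_\lambda g)$. Dividing \eqref{eq:lim1} and \eqref{eq:lim2} by $\lambda$ gives
\[
\limsup_{\lambda\to\infty}|\ip{g-\lambda G_\lambda g}{M^\beta f}|\le C(\log\beta)^{-1/4}\|f\|_\infty .
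\]
Letting $\beta\to\infty$ shows that $\lambda G_\lambda g\to g$ weakly in $L^2(\mu)$. It converges in norm because $\lambda G_\lambda$ is a contraction. Hence $G_\lambda=(\lambda+L_\infty)^{-1}$, where $P_t=e^{-tL_\infty}$ is a strongly continuous symmetric Markov semigroup.

\emph{Conclusion.} On $[0,\infty)$, the function $y\mapsto e^{-ty}$ is a uniform limit of polynomials in $(1+y)^{-1}$. Thus $e^{-tL_n}f_n\to P_tf$ strongly whenever $f_n\to f$ strongly. Let $\bX$ be the stationary Markov process with semigroup $(P_t)$. Iterating this convergence, with bounded continuous functions of the lamination and its dual tree, gives the convergence of finite-dimensional marginals. The strong continuity of $(P_t)$ makes $\bX$ continuous in probability. \qed

\begin{rk}
For $u=G_\lambda g$, with $f$ and $g$ bounded, \eqref{eq:lim2} gives
\begin{equation}\label{eq:gen}
\ip{L_\infty u}f=\lim_{\beta\to\infty}\ \limsup_{R\to\infty}\ \frac1{\log\beta}\int_1^\beta\ip u{B_{c,R}f}\frac{dc}c .
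\end{equation}
The next proof expresses $B_{c,R}$ in terms of $\bL_c$.
\end{rk}

\subsection{Proof of the technical lemmas}\label{ss:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ops}]
The discrete operators are nonnegative and bounded uniformly in $n$. It is therefore enough to prove that $M^n_cf$ and $B^n_{c,R}f$ converge strongly for a test function $f$.

\emph{The blocks.} Conditionally on $(x_n)$ and $h$, we can couple the sets $S$ so that their intervals longer than $\delta$ converge to those of $\bL_c$, for a sequence of values $\delta\downarrow0$. By \eqref{eq:moments}, the intervals of length at most $\delta$ have expected total length at most $Cc\sqrt\delta$. The same bound holds in the limit.

A block $P$ is obtained from $I_P$ by removing the smaller intervals of $S$ inside it. Hence the finitely many blocks with $|I_P|>\delta$ converge in probability, for the measure of the symmetric difference. The masses $m_P$ converge. When the limiting mass is positive, $\pi_P$ converges uniformly.

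\emph{The operator $M_c$.} The value $f_S$ is computed by inserting independent majors in \eqref{eq:glue}. Keep only the terms with $|I_P|>\delta$. By \eqref{eq:moments}, the expected $L^1$ error is at most
\[
Cp+C\,\E\sum_{|I_P|\le\delta}|I_P|\le Cp+Cc\sqrt\delta .
\]
Each remaining term either tends to $0$ with $m_P$, or has $k_P\to\infty$. In the latter case $d_{x_P}$ converges in law to an independent copy of $d$. Letting $n\to\infty$ and then $\delta\to0$, we find that $f_S$ converges in probability to a function of $\bL_c$. Taking conditional expectations shows that $M^n_cf$ converges in $L^2$ to a function of $h$.

\emph{The operator $B_{c,R}$.} In the definition of $K_P$, give each chord a weight $\zeta(e)\in[0,1]$. We choose it to be a continuous function of the two masses into which $e$ splits $P$, equal to $0$ if one is at most $\eta$ and to $1$ if both exceed $2\eta$. By \eqref{eq:bessel} and the second bound of Lemma \ref{lem:K}, this changes $B^n_{c,R}$ by at most $CcR\sqrt\eta$ in norm.

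For $e\in S$, let $m$ be the mass of the block of $S\setminus\{e\}$ containing $e$. Let $S^{e,t}$ be obtained by rotating $e$ by an arc length $t$ in this block. Put
\[
\kappa_m(t)=m^{-1}\sum_{q\in\Z}\psi_R(q/m)e^{2\pi iqt/m}.
\]
The weighted operator $K_P$ commutes with rotations, and $\int_0^m\kappa_m=0$. The modified operator $B^n_{c,R}$ therefore sends $f$ to
\begin{equation}\label{eq:B}
\E\Big[\sum_{e\in S}\zeta(e)\int_0^m\kappa_m(t)f_{S^{e,t}}\,dt\ \Big|\ x_n\Big].
\end{equation}
The sum has at most $1/\eta$ nonzero terms, which are uniformly bounded. The blocks of $S^{e,t}$ are those of $S$, except for two, and these two also converge in measure. The argument given for $f_S$ thus applies to $f_{S^{e,t}}$. So \eqref{eq:B} converges strongly, and we let $\eta\to0$.

\emph{The limit $c\to\infty$.} Let $Z(s,t)$ be the number of chords of $S$ separating $s$ from $t$. Given $x$, it is binomial with parameters $\sqrt n\,d_x(s,t)$ and $p$. Hence
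\[
\E\|d_x-Z/(p\sqrt n)\|_{L^1}\le Cc^{-1/2}.
\]
Since $Z$ depends only on $S$, we get $\E|f-f_S|\le C_fc^{-1/2}$ uniformly in $n\ge c^2$. This gives $M_cf\to f$ for test functions, and then for all $f$ by density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
We remove the jumps of $d_x$ at the walls by adding the third side of the triangle. Let $\sigma_e(s,t)$ indicate that $e$ separates $s$ from $t$, so that $\|\sigma_e\|_{L^1}\le2|e|$. Put $\delta=n^{-10}$. When $r_1<\delta$, the shortest arc lies between two chords; let $e^*$ join their other endpoints. Let $\chi$ be $0$ on $[0,\delta]$, $1$ on $[2\delta,\infty)$, and affine in between. Define
\[
f_n(x)=\chi(r_2)\,f\big(d_x+n^{-1/2}(1-r_1/\delta)_+\,\sigma_{e^*}\big).
\]
This function is continuous across walls and $C_f/\delta$-Lipschitz along orbits, so it belongs to $\cH$.

Let $\mathcal G$ be the event that the times of the chords are pairwise more than $4n\delta$ apart modulo $1$. Its complement has probability at most $Cn^3\delta$. On $\mathcal G$ we have $f_n=f(d_x)$, so $f_n\to f$ strongly.

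Suppose that on some orbit $f_n$ has total variation at most $V$ and oscillation at most $O$, where $O\ge n^{-1/2}$. Then
\[
\int_0^{1/n}|f_n(\rho_e^{s+t}x)-f_n(\rho_e^sx)|^2ds\le\min(O,C_f|t|/\delta)\,|t|\,V .
\]
The average of $f_n|D_e|f_n$ over this orbit is therefore at most $C_f\,nOV\log n$.

Every orbit splits into $O(n)$ intervals free of walls on which $r_1$ and $r_2$ are affine. So we can always take $V=C_fn$ and $O=C_f$. The complement of $\mathcal G$ thus contributes at most $C_fn^6\delta\log n=o(1)$ to $\cE_n(f_n)$.

On $\mathcal G$, we have $r_2>2\delta$ along the whole orbit of each chord $e$. Indeed, two arcs of length at most $2\delta$ would force two of the other times to be within $4n\delta$. Let $\Delta$ be the maximal degree of the dual tree. Write $e'\sim e$ when $e'\ne e$ borders a face adjacent to $e$. The orbit of $e$ crosses at most $2\Delta$ walls, and along it $|e|\le1/n+\sum_{e'\sim e}|e'|$. We may therefore take
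\[
O=C_fn^{-1/2},\qquad V=C_fn^{-1/2}\Delta\Big(\frac1n+\sum_{e'\sim e}|e'|\Big).
\]
Summing over $e$ gives
\[
\cE_n(f_n)\le o(1)+C_f\log n\;\E\Big[\Delta^2\Big(1+\sum_e|e|\Big)\Big].
\]
The degrees of a uniform labelled tree are distributed as $1+\mathrm{Bin}(n-2,1/n)$. So $\P(\Delta>n^{1/10})$ decays faster than any power of $n$. By \eqref{eq:moments}, $\cE_n(f_n)=O(n^{7/10}\log n)$.
\end{proof}

\section{Properties of the limiting process}\label{s:prop}

We complete the proof of Theorem \ref{thm:main}, and then prove Theorem \ref{thm:eigen}.

\subsection{Ergodicity}

By the spectral theorem, it suffices to show that $L_\infty f=0$ forces $f$ to be constant. Take $g_n\to f$ strongly and set $f_n=G_1^ng_n$. Then $f_n\to f$ strongly, and
\[
\cE_n(f_n)=\ip{g_n-f_n}{f_n}\to0 .
\]

Fix $k\ge3$. Mark the point $U_0=0$ and $k$ independent uniform points, listed as $U_1<\dots<U_k$. The \emph{shape} of a lamination is the set of intervals $I\subset\{1,\dots,k\}$, with $2\le|I|\le k-1$, whose marks are separated from the others by a chord. The Brownian tree is binary and the marks are leaves. So the shape of $\bL$ is a triangulation of a polygon with sides $0,\dots,k$. It equals the shape of $x_n$ for large $n$.

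Let $\tau$ be such a triangulation, and let $I\in\tau$ or $I=\{1,\dots,k\}$. Suppose that $x_n$ has shape $\tau$. In the first case, let $P$ be the largest block cut off by one chord and containing exactly the marks of $I$. In the second case, let $P$ be the whole disk. Given $P$ and everything outside it, $x_P$ is uniform and the $j=|I|$ marks are independent uniform points of $P$.

Together with the origin of $P$, these marks form $j+1$ points on a circle. Rotate $x_P$ and these points so that the first mark goes to the origin, and take the other $j$ points as the new marks. This operation permutes the gaps cyclically, so it is a measure-preserving bijection. It changes the shape $\tau$ into the shape $\tau'$ obtained by rotating the subpolygon associated with $I$ by one step.

The arc length of the rotation has density at most $j/m_P$ and is independent of $x_P$. Let $x_n'$ be the new major. Applying \eqref{eq:sector} in $P$ gives
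\[
\E\big[|f_n(x_n')-f_n(x_n)|^2;\ \text{shape}=\tau\big]\le2k\,\cE_n(f_n)\longrightarrow0 .
\]
Consequently, $\tau$ and $\tau'$ have the same probability under $\mu$, and
\[
\E[f\mid\text{shape}=\tau]=\E[f\mid\text{shape}=\tau'].
\]
These rotations connect all triangulations. Indeed, we can rotate an ear onto the sides $0$ and $1$, and continue inside $I=\{2,\dots,k\}$ until we obtain a fan. So $\E[f\mid\text{shape}]$ is constant.

As $k\to\infty$, the shape drawn on a regular polygon converges to $\bL$ for the Hausdorff distance, because $\max_i|U_i-i/k|\to0$. Thus $f$ is uncorrelated with every continuous function of $\bL$, and it is constant. \qed

\subsection{Proof of Theorem \ref{thm:eigen}}

By complex conjugation, we may assume $q\ge2$. By \eqref{eq:sector}, $e^{-tL_n}$ has norm at most $e^{-qt}$ on functions of angular momentum $q$. Complex test functions of angular momentum $q$ are dense in the corresponding subspace of $L^2(\mu)$. The bound therefore passes to $P_t$. It remains to construct $F_q$.

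\emph{Polynomials.} We use the classical correspondence between polynomials and factorizations; see \cite[Chapter 5]{LZ} and \cite{Thu}. Consider a monic polynomial $\Pi$ of degree $n$ whose zeros sum to $0$. Assume that its critical points other than zeros are simple, and that their critical values have distinct arguments.

For such a critical value $v$, two preimages of the ray $\{rv:r\ge1\}$ leave the critical point. Join their directions at infinity by a chord. These chords form a noncrossing family $S$, and each block $P$ corresponds to one zero of multiplicity $nm_P$. By Riemann's existence theorem, $S$ and the moduli of the critical values can be prescribed, and they determine $\Pi$. When the multiplicities of the zeros are fixed, $\Pi$ continues holomorphically along any path of distinct nonzero critical values.

Let $F(S)$ be the mean of the $q$th powers of the zeros, when all the moduli equal $1$. It has angular momentum $q$. Whenever the moduli are at most $1$, the set $\{|\Pi|\le1\}$ is connected and has capacity $1$. The zeros then lie within distance $2$ of their mean, so $|F|\le2^q$.

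\emph{Discrete eigenfunctions.} Fix $e\in S$, and let $m$ be the mass of the block of $S\setminus\{e\}$ containing it. Consider the polynomial with chords $S^{e,t}$, in which the moving chord has modulus $r<1$ and the others have modulus $1$. The moving critical value is a constant times $z^{nm}$, where
\[
z=r^{1/(nm)}e^{2\pi it/m}.
\]
This critical value never meets the rays of the others, so analytic continuation leaves the other chords fixed. When its own ray sweeps across the critical point of another chord, the endpoint of $e$ jumps across that chord, as in the definition of $S^{e,t}$.

The polynomial is therefore a bounded holomorphic function of $z$ in the punctured unit disk. It extends to $z=0$, where it is the polynomial of $S\setminus\{e\}$. Its radial limits are almost everywhere the polynomials of $S^{e,t}$ with all moduli $1$. Thus $t\mapsto F(S^{e,t})$ has only nonnegative frequencies, and its mean is $F(S\setminus\{e\})$.

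Let $F^{(n)}$ be the restriction of $F$ to majors. It has no negative frequency on any orbit, so for $\phi\in\cH$,
\[
\ip{F^{(n)}}{L_n\phi}=\ip{F^{(n)}}{D\phi}=q\ip{F^{(n)}}{\phi}.
\]
By Proposition \ref{prop:core}, $L_nF^{(n)}=qF^{(n)}$. Let $F_q$ be a subsequential weak limit of $F^{(n)}$. It is bounded and has angular momentum $q$. By \eqref{eq:weak}, $G_\lambda F_q=F_q/(\lambda+q)$, so $P_tF_q=e^{-qt}F_q$.

\emph{The limit is nonzero.} Remove chords one at a time. The mean value property above and the rotation invariance inside blocks give $(F^{(n)})_{\{e\}}=F(\{e\})$.

If $|e|=a$, the polynomial of $\{e\}$ has zeros $(1-a)w$ and $-aw$, with multiplicities $an$ and $(1-a)n$. Here $w$ points to the middle of the shorter arc, and $|w|=a^{-a}(1-a)^{-(1-a)}$. Hence
\[
F(\{e\})=\big(a(1-a)^q+(1-a)(-a)^q\big)w^q .
\]
This is a continuous function of $e$, independent of $n$, and nonzero for $0<a<1/2$.

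Let $\varphi(e)=\zeta(|e|)\overline{F(\{e\})}$, where $\zeta\ge0$ is continuous, nonzero and supported in $(0,1/2)$. The variables $\int\varphi\,d\ell_n$ converge almost surely to $\int\varphi\,d\ell$, and they are bounded in $L^2$ by \eqref{eq:two}. Therefore
\[
\E\Big[F_q\int\varphi\,d\ell\Big]=\lim_n\E\int\zeta(|e|)\,|F(\{e\})|^2\,\ell_n(de)>0 .
\]
So $F_q\ne0$. \qed

\begin{rk}
We expect $F_q$ to be the $q$th moment of harmonic measure on the conformal welding of $\bL$ constructed by Lin and Rohde \cite{LR}. This is neither proved nor used here.
\end{rk}

\section{The domain of the discrete generator}\label{s:core}

This section proves Proposition \ref{prop:core}. The size $n\ge3$ is fixed, smaller sizes being immediate. The Markov operator $(1+L)^{-1}$ preserves boundedness, so the bounded elements of $\Dom(L)$ form a core. We must approximate such an element $u$ by elements of $\cH$ in the graph norm.

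\emph{Step 1: removing double walls.} We use the bounds for Calder\'on's first commutator \cite{Cal,CoM,Mus}. On the line, and hence on a circle,
\[
\big\|[\,|\partial|,\chi]u\big\|_2\le C\min\big(\|\chi'\|_\infty\|u\|_2,\ \|\chi'\|_2\|u\|_\infty\big).
\]
Let $\chi$ be bounded and uniformly Lipschitz along orbits. Multiplication by $\chi$ preserves $\cH$ and is bounded for the form norm. Testing against $\cH$ shows that $\chi u\in\Dom(L)$, with
\[
L(\chi u)=\chi Lu+\sum_e[\,|D_e|,\chi]u .
\]
Two small arcs impose two independent linear constraints on the times, so $\mu_n(r_2\le\epsilon)\le C_n\epsilon^2$. Let $\chi_\epsilon$ be $0$ for $r_2\le\epsilon^2$, $1$ for $r_2\ge\epsilon$, and affine in $\log r_2$ in between. Then
\[
\E\sum_e|D_e\chi_\epsilon|^2\le C_n/\log(1/\epsilon).
\]
The second commutator bound shows that $\chi_\epsilon u\to u$ in the graph norm. It suffices to prove that $\chi_\epsilon u\in\cH$.

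\emph{Step 2: reduction to two models.} With its walls added, the set $\{r_2\ge\epsilon^2\}$ is compact. It is covered by small charts modelled on $\R^{n-1}$ or on $Y\times\R^{n-2}$, where $Y$ is the union of three half-lines with a common origin. By a Lipschitz partition of unity, we need only treat $v\in\Dom(L)$ with compact support in one chart.

Let $L^0$ be the sum of the operators $|D_e|$ taken along the full straight lines of the model, and let $\cE^0$ be its form. The periodized Cauchy kernel differs from the Cauchy kernel by a function that is bounded near $0$. Hence $\cE-\cE^0$ is $L^2$-bounded on functions supported in a fixed compact subset of the chart. Both forms are also $L^2$-bounded on pairs of functions whose supports are a fixed distance apart. It follows that $v$ is in the closed form domain of the model, and that $|\cE^0(v,\phi)|\le C_v\|\phi\|$ for every $\phi\in H^1$.

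It remains to show that $L^0$ is self-adjoint with domain $H^1$. On $\R^{n-1}$, this follows from the Fourier transform.

\emph{Step 3: the wall.} On $Y\times\R^{n-2}$, the radial coordinate is the length of the short arc. The other coordinates are the mean displacement of its two chords and the displacements of the remaining chords. Take the Fourier transform in these $n-2$ variables, with dual variable $\xi$.

Let $\Lambda$ be the sum of the operators $(2\pi)^{-1}|\partial|$ on the three lines contained in $Y$. Then $L^0(\xi)-\Lambda$ is bounded, with norm at most $C_n|\xi|$. Also $L^0(\xi)\ge|\xi|$, because $|D_e|\ge\pm D_e$. Suppose that $\Lambda$ is self-adjoint on $H^1(Y)$. Then so is $L^0(\xi)$, and
\[
\|\Lambda f\|+|\xi|\,\|f\|\le C_n\|L^0(\xi)f\|,
\]
which gives the required domain for $L^0$.

To study $\Lambda$, write a function on $Y$ as $f_i=\bar f+g_i$ on the $i$th half-line, with $g_1+g_2+g_3=0$. It belongs to $H^1(Y)$ exactly when $\bar f\in H^1(\R_+)$ and $g_i\in H^1_0(\R_+)$. Let $\Lambda_N$ and $\Lambda_D$ be the square roots of the Neumann and Dirichlet Laplacians on $\R_+$. Splitting the function on each line into even and odd parts gives
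\[
2\pi(\Lambda f)_i=2\Lambda_N\bar f+\tfrac12(\Lambda_N+3\Lambda_D)g_i .
\]
The operator $\Lambda_N$ is self-adjoint on $H^1$, and $\Lambda_D$ is self-adjoint on $H^1_0$. For $g\in H^1_0$ we have $\|\Lambda_Ng\|=\|g'\|=\|\Lambda_Dg\|$. So $\Lambda_N$ has relative bound $1/3$ with respect to $3\Lambda_D$. By the Kato--Rellich theorem, $\Lambda_N+3\Lambda_D$ is self-adjoint on $H^1_0$. Hence $\Lambda$ is self-adjoint on $H^1(Y)$. \qed

\end{document}
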